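\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bb}{{\bar b}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spn}{\operatorname{span}}

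\begin{document}

\begin{center}
{\Large\bf Generalized Ricci solitons without Killing fields\\[2mm]
and $G_2$ connections with closed skew-symmetric torsion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a compact simply connected steady generalized Ricci soliton with non-zero torsion need not have any continuous symmetry, even if it carries parallel spinors. We construct on $S^3\times S^3$ uncountably many steady generalized gradient Ricci solitons which have finite isometry group and whose torsion connection has holonomy $SU(3)$. Their products with a circle are strictly integrable $G_2$ manifolds with closed torsion, on which the parallel vector field of Ivanov and Stanchev is, up to scale, the only Killing field. The solutions branch off a torus invariant family at a point where three eigenvalues of a twisted Dirac operator reach a critical value simultaneously.

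\medskip
AMS MSC2020: 53C25, 53C29, 53E20, 58E07
\end{abstract}

\tableofcontents

\section{Introduction}

Metric connections with closed skew-symmetric torsion and special holonomy describe supersymmetric string backgrounds whose only flux is a 3-form. In dimension seven, a $G_2$ structure $\p$ is preserved by a metric connection $\nabla$ with torsion 3-form $T$ exactly when it is integrable, $d*\p=\theta\wedge*\p$, where $\theta$ is the Lee form. This connection is unique and is called the characteristic connection \cite{FI}.

Ivanov and Stanchev \cite{IS} proved that a compact integrable $G_2$ manifold with closed torsion is a \emph{steady generalized gradient Ricci soliton} \cite{GFS}. This means that, for some function $f$,
\begin{equation}\label{sol}
Ric^g+\nabla^gdf=\tfrac14T^2,\qquad \delta(e^{-f}T)=0,\qquad dT=0,
\end{equation}
where $T^2_{ij}=T_{iab}T_{jab}$. They also found that $V=\theta-df$ is a $\nabla$-parallel Killing field. It cannot vanish if $T\neq0$ and the structure is \emph{strictly integrable}, that is, $(d\p,*\p)=0$. They asked whether there are compact strictly integrable examples with non-flat characteristic connection.

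The same mechanism gives a canonical symmetry in several other geometries \cite{KS}. On a compact non-K\"ahler Bismut--Hermitian--Einstein manifold it always produces two independent parallel Killing fields \cite{GFJS,ABLS}.

Symmetry also underlies the compact solitons with $T\neq0$ that we know of. They include compact Lie groups, the solitons on $S^3$ and on Hopf surfaces \cite{St}, homogeneous spaces \cite{PR,LW}, and the recent non-flat Bismut--Hermitian--Einstein threefolds \cite{ALL,ALLR,PR2}. The product of such a threefold with a circle answers the question of \cite{IS}, but it has holonomy in $SU(2)$ and at least three independent Killing fields. We refer to \cite{FF,FF2} for the $G_2$ examples and to \cite{St2} for topological restrictions.

Ricci flat manifolds behave in the opposite way: a compact simply connected one has no Killing fields. This raises a basic question. Does non-zero torsion force a compact simply connected soliton, or at least one with a parallel spinor, to have a continuous symmetry? Our main result is that it does not.

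\begin{thrm}\label{main}
The manifold $X=S^3\times S^3$ admits uncountably many pairwise non-homothetic Riemannian metrics $g$, each accompanied by a closed 3-form $T\neq0$, such that:
\begin{itemize}
\item[a)] $(g,T)$ is a steady generalized gradient Ricci soliton;
\item[b)] the metric connection with torsion $T$ has holonomy exactly $SU(3)$;
\item[c)] the isometry group of $g$ is finite.
\end{itemize}
\end{thrm}

To our knowledge, these are the first compact simply connected steady generalized Ricci solitons with non-zero torsion and no Killing fields. In dimension seven we obtain

\begin{thrm}\label{mainG2}
For each $(g,T)$ in Theorem~\ref{main}, the Riemannian product $X\times S^1$ carries a strictly integrable $G_2$ structure with closed torsion $T$. Its characteristic connection has holonomy $SU(3)$, and its Killing fields are exactly the constant multiples of $V=\theta-df$.
\end{thrm}

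On a compact strictly integrable $G_2$ manifold with closed non-zero torsion, $V$ is a non-zero parallel Killing field. So the holonomy cannot be larger, and the algebra of Killing fields cannot be smaller, than in Theorem~\ref{mainG2}.

The proof is by bifurcation. We write the $G_2$ equations as the Euler--Lagrange equations of the Rayleigh quotient of a Dirac operator, and we compute the spectrum of the Hessian along a family of torus invariant solutions. The usual argument with one eigenvalue crossing zero does not apply here. The moduli of the family are unknowns, not parameters, and a single degenerate mode obstructs the equations in their directions. We find a point where three modes degenerate at once and their obstructions cancel with positive weights. The one free parameter needed for this is the cohomology class of $T$. The weights of the three modes then break the whole torus.

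Several ingredients are borrowed. The invariant family consists of current--current deformations of the Wess--Zumino--Witten model \cite{HS,GK}; supersymmetric backgrounds of this kind appear in \cite{DGS}. The Dirac operator of a generalized metric and the use of constant frames come from \cite{CSW,SV}. Our functional is a version of the superpotential of \cite{OLMS}. The divergence-free gauge is the one used for solitons in \cite{Lee}. The spectrum is computed with Parthasarathy's formula \cite{Par}, and the reduction follows the general pattern of equivariant mode interaction \cite{GSS}.

\begin{rmrk}
The seven-dimensional examples are Riemannian products. We do not decide whether a compact simply connected $G_2$ manifold with closed non-zero torsion can be free of Killing fields. We also do not claim that $[T]$ is proportional to an integral class.
\end{rmrk}

\begin{conv}
Repeated indices are summed. The letter $C$ denotes constants independent of the small parameters, and $H^k$ is the Sobolev space of order $k$.
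\end{conv}

\section{Preliminaries}

\subsection{Integrable $G_2$ structures with closed torsion}

We use the following results.

\begin{thrm}[{\cite[Theorem 4.8]{FI}, \cite[Sections 4 and 7]{IS}}]\label{known}
Let $\p$ be a $G_2$ structure on a compact 7-manifold, preserved by a metric connection $\nabla$ with closed torsion 3-form $T$. Then $\p$ is integrable, $\nabla$ is its characteristic connection, and $(d\p,*\p)=T_{klm}\p_{klm}$ is constant.

The equations \eqref{sol} hold, with $e^{-f/2}$ the first eigenfunction of $4\Delta+Scal^g-\frac1{12}\|T\|^2$. The field $V=\theta-df$ is $\nabla$-parallel and Killing. If $V=0$ and $\p$ is strictly integrable, then $T=0$.
\end{thrm}

\begin{lemma}\label{killT}
In the situation of Theorem~\ref{known}, every Killing field preserves $T$.
\end{lemma}
\begin{proof}
For $T'\in[T]$ and $\int e^{-f'}vol=1$ put
\[\mathcal F(T',f')=\int\big(Scal^g-\tfrac1{12}\|T'\|^2+|df'|^2\big)e^{-f'}vol .\]
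The normalized potential $f$ minimizes $\mathcal F(T,\cdot)$. Since $\delta(e^{-f}T)=0$, the form $T$ is the only maximizer of $\mathcal F(\cdot,f)$. Let $(T',f')$ be the pull-back of $(T,f)$ by an isometry isotopic to the identity. Then $\mathcal F(T,f)=\mathcal F(T',f')\le\mathcal F(T',f)$, so $T'=T$.
\end{proof}

\subsection{Generalized metrics on $SU(2)\times SU(2)\times S^1$}

From now on $M=SU(2)\times SU(2)\times S^1$, with Lie algebra $\mathfrak g$ and a bi-invariant metric $b$. Give $\fd=\mathfrak g\oplus\bar{\mathfrak g}$ the invariant form $\la\,,\ra=b\oplus(-b)$. It acts on $M$ by the vector fields $\pi(u,\bar u)=u^L-\bar u^R$, which preserve the Haar measure. Unless stated otherwise, integrals and $L^2$ norms refer to the Haar measure of mass one.

The bundle $E=M\times\fd$ is an exact Courant algebroid \cite{ABM,LM}. Its anchor is $\pi$, and the bracket of sections $u,v,w:M\to\fd$ is given by
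\begin{equation}\label{br}
\la[u,v],w\ra=\la[u,v]_\fd,w\ra+\la\pi(u)v,w\ra-\la\pi(v)u,w\ra+\la\pi(w)u,v\ra .
\end{equation}
We need three standard facts \cite{Gu,GFS}.
\begin{itemize}
\item[i)] For each section $\xi$, the operator $[\xi,\cdot\,]$ is an infinitesimal automorphism of $E$ covering $\pi(\xi)$. It vanishes if $\xi=\pi^*dF$ for a function $F$.
\item[ii)] Let $E=V_+\oplus V_-$ be an orthogonal splitting into a positive and a negative definite subbundle. Then $\pi$ identifies each of $V_\pm$ with $TM$, and $V_+$ defines a metric $g$. The formula $\nabla_{\pi(u)}v=[u,v]_+$, for $u\in\Gamma(V_-)$ and $v\in\Gamma(V_+)$, defines a metric connection whose torsion is a closed 3-form $T$.
\item[iii)] If $K$ is a Killing field of $g$ and $K\lrcorner T$ is exact, then $K=\pi(\xi)$ for some $\xi$ such that $[\xi,\cdot\,]$ preserves $V_\pm$.
\end{itemize}

A \emph{frame} $e$ consists of mutually orthogonal sections $e_1,\dots,e_7$ of square $1$ and $e_{\bar1},\dots,e_{\bar7}$ of square $-1$. They span subbundles $V_+$ and $V_-$ as in ii). Capital indices run over both ranges. We put $\partial_A=\pi(e_A)$ and $c_{ABC}=\la[e_A,e_B],e_C\ra$; the latter is totally skew. Norms and adjoints of tensors are taken with respect to their components in the frame.

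Let $\gamma_1,\dots,\gamma_7$ be skew matrices on $S=\R^8$ with $\gamma_a\gamma_c+\gamma_c\gamma_a=-2\delta_{ac}$. We write $\gamma(v)$, or just $v$, for Clifford multiplication by $v\in V_+$. For a unit spinor $\ep$, the vectors $\gamma_a\ep$ form an orthonormal basis of $\ep^\perp$, and $\p_{acd}=\la\ep,\gamma_{[a}\gamma_c\gamma_{d]}\ep\ra$ is a $G_2$ form. On spinors $\Psi:M\to S$ the connection in ii) reads
\[\nabla_\bb\Psi=\partial_\bb\Psi+\tfrac14c_{\bb cd}\gamma_c\gamma_d\Psi .\]

\section{A functional for $G_2$ structures with closed torsion}

For a frame $e$ and a spinor $\Psi\neq0$ define
\[W(e,\Psi)=\frac1{\|\Psi\|^2}\int\Big(\la\Psi,\gamma_a\partial_a\Psi\ra+\frac1{12}c_{acd}\la\Psi,\gamma_a\gamma_c\gamma_d\Psi\ra\Big),\qquad
\cG_{a\bb}=\la\Psi,\gamma_a\nabla_\bb\Psi\ra .\]
Thus $W$ is the Rayleigh quotient of the symmetric elliptic operator
\[D=\gamma_a\big(\partial_a+\tfrac12\dv\partial_a\big)+\tfrac1{12}c_{acd}\gamma_a\gamma_c\gamma_d .\]
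A variation of the frame has $\dot e_a=A_{ac}e_c+k_{a\bb}e_\bb$ with $A$ skew. We call $k$ its \emph{mixed part}.

\begin{lemma}\label{first}
\begin{itemize}
\item[a)] $W$ is unchanged if the $e_a$ and $\Psi$ are rotated together by a map $M\to Spin(7)$. It is also unchanged if the frame is moved by an automorphism of $E$ and $\Psi$ is transported as a half-density.
\item[b)] If $A=0$ and $\Psi$ is fixed, then $\dot W=\|\Psi\|^{-2}\int k_{a\bb}\cG_{a\bb}$. If $D\Psi=W\Psi$, this formula holds for every variation of $(e,\Psi)$.
\item[c)] If $\cG=0$ and $\Psi$ has no zeros, then $\Psi/|\Psi|$ defines an integrable $G_2$ structure on $M$ with closed torsion.
\end{itemize}
\end{lemma}
\begin{proof}
a) Take $\dot e_a=A_{ac}e_c$ and $\dot\Psi=-\frac14A_{cd}\gamma_c\gamma_d\Psi$. The integrand is invariant for constant $A$. By \eqref{br}, the derivatives of $A$ contribute $\partial_aA_{cd}+\partial_cA_{da}+\partial_dA_{ac}$ to $\dot c_{acd}$. This cancels their contribution to the first term, because $\la\Psi,\gamma_a\Psi\ra=0$. An automorphism pushes forward $\partial_a$ and $c_{acd}$, and for the same reason the derivative of the Jacobian does not contribute.

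b) As $V_+\perp V_-$, no derivatives of $k$ occur in $\dot c_{acd}$. Therefore the integrand varies by
\[k_{a\bb}\big(\la\Psi,\gamma_a\partial_\bb\Psi\ra+\tfrac14c_{\bb cd}\la\Psi,\gamma_a\gamma_c\gamma_d\Psi\ra\big)=k_{a\bb}\cG_{a\bb}.\]
By a), the part $A$ can be traded for a variation of $\Psi$, and $W$ is stationary in $\Psi$ when $D\Psi=W\Psi$.

c) Each $\nabla_\bb\Psi$ is orthogonal to all $\gamma_a\Psi$, hence proportional to $\Psi$. So $\Psi/|\Psi|$ is parallel, and ii) and Theorem~\ref{known} apply.
\end{proof}

Suppose now that the frame is constant and that $\ep$ is a constant unit spinor with
\begin{equation}\label{base}
\nabla_\bb\ep=0,\qquad D\ep=\lambda\ep .
\end{equation}
On sections of $V_-$ put $\nabla_a=[e_a,\cdot\,]_-$, and on sections of $V_+$ put $\nabla_\bb=[e_\bb,\cdot\,]_+$. These operators are skew-adjoint. On sections of $S\otimes V_-$ consider
\[\cD=\gamma_a\nabla_a+\tfrac1{12}c_{acd}\gamma_a\gamma_c\gamma_d .\]
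For a matrix of functions $h=(h_{a\bb})$ write
\[h_a=h_{a\bb}e_\bb,\quad h_\bb=h_{a\bb}e_a,\quad h\ep=\gamma_a\ep\otimes h_a,\quad \dv_+h=\nabla_ah_a,\quad \dv_-h=\nabla_\bb h_\bb .\]
Let $\hat h$ be the skew endomorphism of $E$ with $\hat he_a=h_a$ and $\hat he_\bb=h_\bb$, and let $e^h=\exp(\hat h)e$.

\begin{lemma}\label{second}
The second derivative of $W(e^{th},\ep+t\chi)$ at $t=0$ is
\begin{equation}\label{hess}
\tfrac12\big((\cD+\lambda)h\ep,h\ep\big)+2\big((\dv_-h)\ep,\chi\big)+2\big((D-\lambda)\chi,\chi\big),
\end{equation}
where $(\,,)$ is the $L^2$ product.
\end{lemma}
\begin{proof}
The point $(e,\ep)$ is critical, so we may differentiate the numerator of $W$ minus $\lambda\|\Psi\|^2$. The last term is then clear. Along $e^{th}$ the variation has $A=0$ and $k=h$ for all $t$. By Lemma~\ref{first}, the mixed term is $2\int\la\ep,\gamma(h_\bb)\nabla_\bb\chi\ra$, which equals the second term of \eqref{hess}.

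The remaining term is $\frac14\int h_{a\bb}\p_{acd}\dot c_{\bb cd}$, and \eqref{br} gives
\begin{equation}\label{cdot}
\dot c_{\bb cd}=(\nabla_dh_c-\nabla_ch_d)_\bb+c_{ecd}h_{e\bb}.
\end{equation}
So this term equals
\[-\tfrac12\p_{acd}(h_a,\nabla_ch_d)+\tfrac14\p_{acd}c_{ecd}(h_a,h_e).\]
Put $\Gamma=\frac1{12}c_{acd}\gamma_a\gamma_c\gamma_d$. Then $\Gamma\ep=\lambda\ep$ and $\Gamma\gamma_e+\gamma_e\Gamma=-\frac12c_{ecd}\gamma_c\gamma_d$. Hence
\[\la\gamma_a\ep,\gamma_c\gamma_d\ep\ra=-\p_{acd},\qquad \la\gamma_a\ep,(\Gamma+\lambda)\gamma_e\ep\ra=\tfrac12\p_{acd}c_{ecd},\]
and the first term of \eqref{hess} follows.
\end{proof}

The infinitesimal automorphism $[\xi,\cdot\,]$ moves the frame with mixed part $-L\xi$, where
\begin{equation}\label{L}
(L\xi)_{a\bb}=\la[\xi,e_a],e_\bb\ra=(\nabla_\bb\xi_+)_a+(\nabla_a\xi_-)_\bb .
\end{equation}
The kernel of $L^*$ consists of those $h$ with $\dv_+h=\dv_-h=0$.

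\begin{lemma}\label{inv}
If $L^*h=0$, then $\cD(h\ep)=h'\ep$ for some $h'$ with $L^*h'=0$.
\end{lemma}
\begin{proof}
We have $\la\ep,\cD(h\ep)\ra=-\dv_+h=0$, so $\cD(h\ep)=h'\ep$ for some $h'$. By Lemma~\ref{first}~a), the tangent vector $(-L\xi,\chi_\xi)$ to an orbit of automorphisms lies in the radical of \eqref{hess}. Pairing it with $(h,0)$ and using $\dv_-h=0$ gives $(h'+\lambda h,L\xi)=0$ for all $\xi$.
\end{proof}

\section{The torus invariant solutions and their spectrum}

\subsection{The family}

Let $I_k$ and $J_k$ be bases of the two copies of $\mathfrak{su}(2)$ in $\mathfrak g$, with $[I_1,I_2]=I_3$, $[J_1,J_2]=J_3$ and cyclically. Let $Z=\partial_t$ generate the circle. Bars denote the corresponding elements of $\bar{\mathfrak g}$. For $0<\sigma<1$ put $a_1=\sqrt{1-\sigma}$ and $a_2=\sqrt\sigma$, and choose $b$ so that $a_1I_k,a_2J_k,Z$ are orthonormal. Set
\begin{gather*}
\ft=\spn(I_3,J_3,Z,\bar I_3,\bar J_3,\bar Z),\qquad \fm=\spn(I_1,I_2,J_1,J_2),\\
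\rho=a_1^2I_3+a_2^2J_3,\qquad \mathfrak p_0=\spn(I_3-J_3,\bar I_3,\bar J_3),\qquad \mathfrak p=\mathfrak p_0\oplus\R Z .
\end{gather*}
The vector $\rho$ has unit length and is orthogonal to $\mathfrak p$, which has signature $(2,2)$.

Let $P\subset\mathfrak p$ be a positive definite plane, with orthogonal complement $P^\perp$ in $\mathfrak p$. To $p=(P,\sigma)$ we attach a constant frame $e(p)$, locally smooth in $p$, as follows:
\[(e_1,\dots,e_5)=(a_1I_1,a_1I_2,a_2J_1,a_2J_2,\rho),\qquad (e_{\bar1},\dots,e_{\bar4},e_{\bar7})=(a_1\bar I_1,a_1\bar I_2,a_2\bar J_1,a_2\bar J_2,\bar Z),\]
while $e_6,e_7$ span $P$ and $e_{\bar5},e_{\bar6}$ span $P^\perp$. Write $\ft_+=\R\rho\oplus P$. The only non-zero $c_{ABC}$ have one index in $\ft$ and the other two both in $\fm$ or both in $\bar\fm$.

Each $\tau\in\ft$ generates automorphisms of $E$ which preserve $V_\pm$. It acts on tensors and spinors by $\cL_\tau=\pi(\tau)+\mathrm{ad}_\tau$, where $\mathrm{ad}_{I_3}$ and $\mathrm{ad}_{J_3}$ act on $S$ as $\frac12\gamma_1\gamma_2$ and $\frac12\gamma_3\gamma_4$. Thus
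\begin{equation}\label{Dirac}
\cD=\sum_{a=1}^4\gamma_a\partial_a+\sum_{a=5}^7\gamma_a\cL_{e_a},
\end{equation}
and the same formula holds for $D$.

The commuting involutions $\gamma_1\gamma_2\gamma_5$ and $\gamma_3\gamma_4\gamma_5$ have a two-dimensional common fixed space. Choose a unit spinor $\ep$ in it and put $\ep'=\gamma_1\gamma_2\ep$. Then
\[\ep'=\gamma_3\gamma_4\ep=-\gamma_5\ep ,\]
so $\mathfrak p$ annihilates $\ep$. It follows that \eqref{base} holds for every $p$, with $\lambda=\frac12$.

The planes containing $Z$ are $P=\spn(x,Z)$, where
\begin{equation}\label{hyp}
x=a_1a_2\big(x_0(I_3-J_3)-\eta_1\bar I_3-\eta_2\bar J_3\big),\qquad x_0^2-\sigma\eta_1^2-(1-\sigma)\eta_2^2=1 .
\end{equation}

\subsection{The spectrum}

Call a section \emph{reduced} if its components depend only on the second $SU(2)$ factor and it has no $e_{\bar7}$ component. The operators $D$, $\cD$, $L$ and $L^*$ preserve reduced sections. They also preserve the Peter--Weyl components of spin $j\in\{0,\frac12,1,\dots\}$.

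A complex section has \emph{weight} $q=(m_1,m_2,\bar m_1,\bar m_2)$ if $I_3,J_3,\bar I_3,\bar J_3$ act on it by $im_1,im_2,i\bar m_1,i\bar m_2$. We view $q$ as a linear form on $\ft$ vanishing on $Z$ and $\bar Z$, and we let $q_+\in\ft_+$ represent its restriction to $\ft_+$. The restriction of $q$ to $\mathfrak p_0$ is
\[Q=(N,\bar m_1,\bar m_2),\qquad N=m_1-m_2 .\]
For $x$ as in \eqref{hyp} we have
\[q(x)=a_1a_2\,\ell(Q),\qquad \ell(Q)=Nx_0-\bar m_1\eta_1-\bar m_2\eta_2 .\]

In reduced sections of $S\otimes V_-$ of spin $j$, the weights satisfy $m_1=\pm\frac12$ and $|m_2|\le j+\frac12$, and
\begin{equation}\label{right}
(\bar m_1,\bar m_2)=(\pm1,k)\ \text{ with }|k|\le j,\qquad\text{or}\qquad(\bar m_1,\bar m_2)=(0,k)\ \text{ with }|k|\le j+1 .
\end{equation}
Here $k-j$ and $m_2-j-\frac12$ are integers. Without the factor $V_-$, only the pairs $(0,k)$ with $|k|\le j$ occur.

The two sums in \eqref{Dirac} anticommute. On reduced sections the first has square
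\[-\partial_3^2-\partial_4^2+\sigma\gamma_3\gamma_4\pi(J_3).\]
Since $-\sum_k\pi(J_k)^2=j(j+1)$, we get, on sections of spin $j$ and weight $q$,
\begin{equation}\label{spec}
\cD^2=\sigma\big((j+\tfrac12)^2-m_2^2\big)+|q_+|^2 .
\end{equation}
The same formula holds for $D^2$.

The important case is $(m_1,m_2)=(\frac12,-j-\frac12)$. Then $N=j+1$, $q(\rho)=\frac12-\sigma N$ and $\cD=i\gamma(q_+)$. For $P=\spn(x,Z)$ this gives
\begin{equation}\label{crit}
\cD^2-\tfrac14=\sigma(1-\sigma)\big(\ell(Q)^2-r_N^2\big),\qquad r_N^2=N\big(1-\kappa(N-1)\big),\qquad \kappa=\frac\sigma{1-\sigma}.
\end{equation}

\subsection{A triple point}

Consider the linearly independent vectors
\[Q_1=(1,0,1),\qquad Q_2=(\tfrac32,1,-\tfrac12),\qquad Q_3=(2,1,1).\]
Let $N_i$ be the first entry of $Q_i$, put $j_i=N_i-1$, and let $q_i$ be the weight with $(m_1,m_2)=(\frac12,-j_i-\frac12)$ whose restriction is $Q_i$.

\begin{lemma}\label{triple}
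The system formed by the quadratic equation in \eqref{hyp} and the equations
\begin{equation}\label{three}
\ell(Q_i)=r_{N_i}>0,\qquad i=1,2,3,
\end{equation}
has a non-degenerate solution $(x_0,\eta_1,\eta_2,\sigma)$ with
\begin{equation}\label{num}
0.423<\sigma<0.426,\quad 1.741<x_0<1.755,\quad 2.011<\eta_1<2.035,\quad \eta_2=x_0-1 .
\end{equation}
At this solution
\begin{equation}\label{bal}
\big(x_0,\ \sigma\eta_1,\ (1-\sigma)\eta_2\big)=\beta_1Q_1+\beta_2Q_2+\beta_3Q_3\qquad\text{with }\beta_1,\beta_2,\beta_3>0 .
\end{equation}
\end{lemma}
\begin{proof}
We have $r_1=1$. Use $r=r_2$ as a parameter in place of $\sigma$. Then $\kappa=1-\frac12r^2$, and $R=r_{3/2}$ equals $(\frac34+\frac38r^2)^{1/2}$. The linear equations \eqref{three} give
\[x_0=\tfrac32+R-r,\qquad \eta_1=\tfrac52+R-2r,\qquad \eta_2=\tfrac12+R-r .\]
The quadratic equation becomes $\kappa(1+\eta_1^2-x_0^2)=2\eta_2$, that is,
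\[F(r):=\kappa\big(1+(1-r)(4+2R-3r)\big)-(1+2R-2r)=0 .\]
One computes $F(0.72)>0.02$ and $F(0.73)<-0.01$. On $[0.72,0.73]$ we have $\kappa>0.73$, $\kappa'<0$, $0.971<R<0.975$ and $0<R'<1$. Therefore
\[F'<2-\kappa(4+2R-3r)<2-0.73\cdot3.7<0 .\]
So $F$ has a simple zero in this interval, and \eqref{num} follows.

Solving the linear system \eqref{bal} gives
\[\beta_2=x_0-\sigma\eta_1-(1-\sigma)\eta_2,\qquad\beta_3=\sigma\eta_1-\beta_2,\qquad\beta_1=(1-\sigma)\eta_2+\tfrac12\beta_2-\beta_3 .\]
By \eqref{num}, $0.85<\sigma\eta_1<0.867$ and $0.425<(1-\sigma)\eta_2<0.436$. Hence $0.43<\beta_2<0.49$, $0.36<\beta_3<0.44$ and $\beta_1>0.2$.
\end{proof}

Let $p_0=(\spn(x,Z),\sigma)$ be given by this solution, with $e_6=x$ and $e_7=Z$. Let $\cZ=P\otimes P^\perp$ be the four-dimensional space of constant $h$ whose only components have $a\in\{6,7\}$ and $\bb\in\{\bar5,\bar6\}$. It is the tangent space to the family of planes.

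Put $\psi_1=e_1-ie_2$ and $\psi_2=e_3+ie_4$. Up to a factor, there is exactly one reduced section $F_i$ of $V_-\otimes\C$ which has spin $j_i$, has $(m_1,m_2)=(0,-j_i)$, and has the same $(\bar m_1,\bar m_2)$ as $Q_i$. Define
\[\cU_i=\spn(\psi_1,\psi_2)\otimes F_i .\]
This is the space of all complex reduced $h$ of spin $j_i$ on which $\mathfrak p_0$ acts with weight $Q_i$. Moreover,
\begin{equation}\label{absent}
\begin{minipage}{0.85\textwidth}
among reduced sections of spin $j_i$, the pair $(\bar m_1,\bar m_2)$ of $Q_i$ does not occur without a factor $V_-$, and the value $N=N_i$ does not occur in sections of $V_-$.
\end{minipage}
\end{equation}
In particular $L^*$ vanishes on $\cU_i$. It also vanishes on $\cZ$.

\begin{prop}\label{kernel}
At $p_0$, on reduced sections,
\[\ker(D-\tfrac12)=\spn(\ep,\ep'),\qquad \ker(\cD+\tfrac12)=(\cZ\oplus\cN)\ep,\qquad \cN=\Big\{\mathrm{Re}\sum_iz_ih^{(i)}: z\in\C^3\Big\},\]
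where $h^{(i)}=(\alpha_i\psi_1+\alpha_i'\psi_2)\otimes F_i$ and $\alpha_i\alpha_i'\neq0$.
\end{prop}
\begin{proof}
We determine when \eqref{spec} equals $\frac14$. By complex conjugation we may take $m_1=\frac12$.

If $|m_2|<j+\frac12$, then $j\ge\frac12$ and $\cD^2\ge2j\sigma>\frac14$.

If $m_2=j+\frac12$, then $\cD^2=(\frac12+\sigma j)^2+\sigma(1-\sigma)\ell(Q)^2$. This equals $\frac14$ only if $j=0$ and $\bar m_1=\bar m_2=0$, because $\eta_1\eta_2\neq0$. Together with their conjugates, these sections are the constants with values in $\spn(\ep,\ep',\gamma_6\ep,\gamma_7\ep)\otimes P^\perp$. The first two spinors have eigenvalue $\frac12$ and the last two have eigenvalue $-\frac12$. This accounts for $\spn(\ep,\ep')$ and $\cZ$.

If $m_2=-j-\frac12$, we use \eqref{crit}. For $N\ge\frac52$ we have $\sigma N>1$, so $r_N^2<0$. For the other values of $N$, the list \eqref{right} and the bounds \eqref{num} give the following table, in which $\ell$ is written as a function of $(\bar m_1,\bar m_2)$.
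\[
\begin{array}{c|c|l|l}
N&r_N&\text{values }\ell\le1&\text{smallest other value}\\ \hline
1&1&\ell(0,1)=1,\quad \ell(1,0)=r-1&\ell(0,0)=x_0\\
3/2&R&\ell(1,-\frac12)=R,\quad \ell(1,\frac12)=R-\eta_2&\ell(0,\frac32)=\frac32\\
2&r&\ell(1,1)=r&\ell(1,0)=r+\eta_2
\end{array}
\]
The entries of the last column exceed $1$. Hence $|\ell(Q)|=r_N$ only for $Q=Q_1,Q_2,Q_3$. By \eqref{absent}, these do not occur for $D$.

The sections of spin $j_i$ and weight $q_i$ form the plane $\cU_i\ep$, on which
\[\cD=i\big(q_i(\rho)\gamma_5+q_i(x)\gamma_6\big).\]
We have $\gamma_5\psi_1\ep=-i\psi_1\ep$ and $\gamma_5\psi_2\ep=i\psi_2\ep$, and $\gamma_6$ exchanges these two lines. So the eigenvalues $\pm\frac12$ are simple. As $q_i(x)\neq0$, both components of an eigenvector are non-zero.
\end{proof}

\subsection{The symmetries at the triple point}

The next lemma concerns all sections, not only the reduced ones.

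\begin{lemma}\label{gauge}
At $p_0$, the solutions of $L\xi=0$, $\partial_\bb\xi_\bb=0$ are the constants $\xi\in\ft$. For $\xi$ that is $L^2$-orthogonal to them,
\begin{equation}\label{est}
\|\xi\|_{H^1}\le C\big(\|L\xi\|+\|\partial_\bb\xi_\bb\|\big).
\end{equation}
Every $\nabla$-parallel tensor field of $V_+$ has constant components.
\end{lemma}
\begin{proof}
Let $k_{a\bb}=(\nabla_a\xi_-)_\bb$. From $[\partial_\bb,\partial_a]=c_{\bb ae}\partial_e-c_{\bb a\bar f}\partial_{\bar f}$ we obtain
\[(\dv_-k)_a=\partial_a\partial_\bb\xi_\bb-c_{\bb ea}c_{e\bar f\bb}\xi_{\bar f}.\]
The last term vanishes, since its first factor requires $e_e\in\fm$ and its second requires $e_e\in\ft$. For a solution $\xi$ we therefore have $0=\dv_-L\xi=\nabla_\bb\nabla_\bb\xi_+$. Hence $\nabla_\bb\xi_+=0$, and then $\nabla_a\xi_-=0$.

On $V_+$ and its tensors, $\nabla_\bb=\partial_\bb$ for $\bb=\bar1,\dots,\bar4,\bar7$. These vector fields generate all right invariant ones. So parallel tensors are constant, and in particular so is $\xi_+$. In the same way, $\xi_-$ is annihilated by $\partial_1,\dots,\partial_4,\partial_7$ and is constant. Now $\xi_+$ commutes with $P^\perp$ and $\xi_-$ commutes with $x$. Since $\eta_1\eta_2\neq0$, the space $P^\perp$ has no non-zero fixed vector in $\fm$, and $x$ has none in $\bar\fm$. Thus $\xi\in\ft$. The converse is clear.

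At a covector $\zeta\neq0$, the symbol of $L$ has kernel $\R\pi^*\zeta$, on which the symbol of $\partial_\bb\xi_\bb$ does not vanish. The system is therefore overdetermined elliptic, which gives \eqref{est}.
\end{proof}

Since $\partial_\bb\partial_\bb$ is elliptic, the condition $\partial_\bb\xi_\bb=0$ can always be arranged by adding $\pi^*dF$ to $\xi$. So $L$ has closed range, and each element $k$ of the range is $L\xi$ for a $\xi$ depending linearly on $k$, with $\|\xi\|_{H^1}\le C\|k\|$. The same holds within reduced sections.

\section{The bifurcation}

Let $\cT$ be the space of reduced $h$ with $L^*h=0$ at $p_0$. Decompose it $L^2$-orthogonally as
\[\cT=\cZ\oplus\cN\oplus\cR .\]
Let $\cS$ be the space of reduced spinors that are $L^2$-orthogonal to $\ep$ and $\ep'$. We regard these as fixed spaces of component functions, which may be used with the frame $e(p)$ for any $p$ near $p_0$.

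\begin{prop}\label{bif}
For $0\le s\le s_0$ there are parameters $p_s$ and smooth reduced $h_s$ and $\Psi_s$ such that the frame $e^{h_s}(p_s)$ and the spinor $\Psi_s$ satisfy $\cG=0$. They depend continuously on $s$ in the $C^3$ norm, in which
\[p_s=p_0+O(s^2),\qquad h_s=s\dot h+O(s^2),\qquad \Psi_s=\ep+O(s^2).\]
Here $\dot h=\mathrm{Re}\sum_i\dot z_ih^{(i)}$ with $\dot z_1,\dot z_2,\dot z_3>0$.
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to finite dimensions.} Consider $W(e^h(p),\ep+\chi)$ for $h\in\cN\oplus\cR$ and $\chi\in\cS$. Its $L^2$ gradient is a smooth map from $H^7$ to $H^6$, and it vanishes at $h=0$, $\chi=0$ for every $p$. By Lemmas~\ref{second} and \ref{inv}, its derivative at $p_0$ is
\[\tfrac12(\cD+\tfrac12)\oplus2(D-\tfrac12).\]
By Proposition~\ref{kernel} and ellipticity, this operator vanishes on $\cN$ and is an isomorphism on $\cR\oplus\cS$.

Write the $\cN$ component of $h$ as $\mathrm{Re}\sum z_ih^{(i)}$. The implicit function theorem solves the $\cR\oplus\cS$ part of the critical point equation. The $\cR$ component of $h$ and the spinor $\chi$ become smooth functions of $(p,z)$, of size $O(|z|^2+|z||p-p_0|)$. Substituting them in $W$ gives a smooth function $w(p,z)$ with $w(p,0)=\frac12$.

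The whole construction is equivariant for the group generated by $\mathfrak p_0$, which fixes $\ep$. This group rotates $z_i$ with weight $Q_i$, and the $Q_i$ are linearly independent. So $w$ is invariant under independent rotations of the $z_i$. By \cite{Sch} it is a smooth function of $p$ and the $\varrho_i=|z_i|^2$:
\[w=\tfrac12+\sum_i\mu_i(p)\varrho_i+O(|\varrho|^2).\]

\emph{Step 2. The coefficients $\mu_i$.} The quadratic part of $w$ is the critical value of one half of \eqref{hess} over $\cR\oplus\cS$, with $z$ fixed. For every $p$, the form \eqref{hess} respects the decomposition by spin and by $\mathfrak p_0$-weight. By \eqref{absent}, the component containing $h^{(i)}$ is the plane $\cU_i$, and it contains no spinor.

On $\cU_i$ the form is a positive multiple of the Hermitian $2\times2$ matrix $\frac12+i\gamma(q_{i+})$. Its determinant is
\[\nu_i(p)=\tfrac14-|q_{i+}|^2 .\]
At $p_0$ this matrix has eigenvalue $0$ on $h^{(i)}$ and eigenvalue $1$ on the orthogonal line. Eliminating that line divides the determinant by a positive diagonal entry. Hence
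\[\mu_i=u_i\nu_i\]
near $p_0$, with $u_i$ smooth and positive.

Every plane near $\spn(x,Z)$ is of the form $\spn(x,Z+y)$, with $x$ as in \eqref{hyp} and a small $y\in\mathfrak p_0$ orthogonal to $x$. In these coordinates, by \eqref{crit},
\begin{equation}\label{nu}
\nu_i=\sigma(1-\sigma)\big(r_{N_i}^2-\ell(Q_i)^2\big)-\frac{q_i(y)^2}{1+\la y,y\ra}.
\end{equation}

\emph{Step 3. Critical points of $w$.} We look for points that are critical with respect to $P$ and $z$, and we allow $\sigma$ to vary. Put $\varrho_i=s^2v_i$ with $v_1+v_2+v_3=1$. The equations
\begin{equation}\label{red}
\frac{\partial w}{\partial\varrho_i}=0\quad(i=1,2,3),\qquad s^{-2}d_Pw=0
\end{equation}
are seven equations for the seven unknowns $(P,\sigma,v)$, and they depend smoothly on $s^2$. At $s=0$ they read
\begin{equation}\label{red0}
\mu_i=0,\qquad \sum_iv_i\,d_P\mu_i=0 .
\end{equation}

The first equations hold at $p_0$. There $d_P\mu_i$ is a negative multiple of the restriction of $d\ell(Q_i)$ to the hyperboloid \eqref{hyp}. The tangent plane of the hyperboloid is given by
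\[x_0\,dx_0-\sigma\eta_1\,d\eta_1-(1-\sigma)\eta_2\,d\eta_2=0 .\]
So, by \eqref{bal}, the three restrictions satisfy exactly one linear relation, $\sum\beta_i\,d\ell(Q_i)=0$, whose coefficients are positive. Therefore \eqref{red0} has a solution $(p_0,v^0)$ with all $v_i^0>0$.

This solution is non-degenerate. Let $(\delta x,\delta y,\delta\sigma,\delta v)$ solve the linearization of \eqref{red0}. The first equations say that $\delta\nu_i=0$. They do not involve $\delta y$, and by Lemma~\ref{triple} they give $\delta x=0$ and $\delta\sigma=0$.

Since $\nu_i$ is even in $y$, the $y$-component of the last equation is $\sum v_i^0u_i\,\partial_y^2\nu_i(\delta y,\cdot)=0$. By \eqref{nu} this bilinear form is negative definite, because the $Q_i$ span $\mathfrak p_0^*$. So $\delta y=0$. Finally $\sum\delta v_i\,d_P\mu_i=0$, so $\delta v$ is proportional to $v^0$, and $\sum\delta v_i=0$ gives $\delta v=0$.

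The implicit function theorem now solves \eqref{red} for small $s$, with $(p_s,v)$ smooth in $s^2$. Take $z_i=s\sqrt{v_i}$, and let $h_s$ and $\Psi_s=\ep+\chi$ be given by Step 1. They have the stated expansions. At this point $W$ is stationary under variations of $P$, of $h$ in $\cN\oplus\cR$, and of $\Psi$ in $\cS$.

\emph{Step 4. The remaining equations.} The functional $W$ is invariant under scaling of $\Psi$. It is also invariant under the action of $I_3+J_3$ on the pair $(h,\Psi)$, and this action preserves $\cN\oplus\cR$. So $W$ is stationary when $\Psi$ is varied in the directions $\Psi_s$ and $\cL_{I_3+J_3}\Psi_s=\ep'+O(s^2)$. Together with $\cS$, these span all reduced spinors. As $D\Psi_s$ is reduced, we get $D\Psi_s=W\Psi_s$.

The tensor $\cG$ is reduced: its components $\cG_{a\bar7}$ vanish because $\bar Z$ is central and nothing depends on $t$. By Lemma~\ref{first}, $\cG$ is $L^2$-orthogonal to the mixed parts of three kinds of variation.
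\begin{itemize}
\item Varying $h$ by $k\in\cN\oplus\cR$ has mixed part $k+O(s\|k\|)$.
\item Varying $P$ in the direction $k\in\cZ$ has mixed part $k+O(s\|k\|)$.
\item Let $k=L\xi$ with $\xi$ reduced and $\|\xi\|_{H^1}\le C\|k\|$. The infinitesimal automorphism $-[\xi,\cdot\,]$ has mixed part $L_s\xi$, where $L_s$ is given by the middle expression in \eqref{L} for the frame $e^{h_s}(p_s)$, and $\xi$ is written in the frame $e(p_s)$. We have
\begin{equation}\label{Ls}
\|(L_s-L)\xi\|\le Cs\|\xi\|_{H^1},
\end{equation}
so this mixed part is again $k+O(s\|k\|)$.
\end{itemize}
The errors are measured in $L^2$. The three spaces are mutually orthogonal and together contain every reduced $k$. Decomposing $k=\cG$ accordingly, we obtain $\|\cG\|^2\le Cs\|\cG\|^2$. Hence $\cG=0$ for small $s$.

Finally, $(h_s,\Psi_s)$ solves the first order system $\cG=0$, $D\Psi=W\Psi$, $L^*h=0$. By \eqref{hess}, the linearization of this system at $s=0$ has injective symbol. Indeed, the last two equations force $\chi=0$ at the level of symbols, and then the first and the last give the symbol of $\cD$ on $h\ep$. Injectivity persists for small $s$, so $h_s$ and $\Psi_s$ are smooth by elliptic regularity.
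\end{proof}

By Lemma~\ref{first}~c) we obtain integrable $G_2$ structures $\p_s$ on $M$, with metrics $g_s$, closed torsion forms $T_s$ and characteristic connections $\nabla^s$. All of them are invariant under $\partial_t$.

\section{Killing fields and holonomy. Proof of Theorems \ref{main} and \ref{mainG2}}

The two summands of $h^{(i)}$ are non-zero, and they have weights
\begin{equation}\label{wts}
q_i+(\tfrac12,\tfrac12,0,0)\qquad\text{and}\qquad q_i-(\tfrac12,\tfrac12,0,0).
\end{equation}
Since the $Q_i$ are linearly independent, these six weights span $\R^4$. Consequently
\begin{equation}\label{free}
\|\cL_\tau\dot h\|\ge C^{-1}|\tau|\qquad\text{for }\tau\in\spn(I_3,J_3,\bar I_3,\bar J_3).
\end{equation}

\begin{prop}\label{killing}
For small $s>0$, every Killing field of $g_s$ is a constant multiple of $\partial_t$.
\end{prop}
\begin{proof}
Let $K$ be a Killing field. By Lemma~\ref{killT}, the form $K\lrcorner T_s$ is closed, and it is exact because $H^2(M)=0$. By iii), $K=\pi(\xi)$ with $L_s\xi=0$. Adding $\pi^*dF$, we arrange that $\partial_\bb\xi_\bb=0$ in the frame $e(p_s)$.

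The constants $Z$ and $\bar Z$ lie in $\ker L_s$, and $\pi$ maps them to $\pm\partial_t$. After subtracting a combination of them, we may assume that $\xi=\tau+\zeta$, with $\tau$ as in \eqref{free} and $\zeta$ orthogonal to the constants $\ft$. We must show that $\xi=0$.

The automorphisms generated by $\tau$ preserve the splitting defined by $e(p_s)$ and act linearly on $h_s$. Hence
\[L_s\tau=\pm s\cL_\tau\dot h+O(s^2|\tau|).\]
The estimate \eqref{est} persists for small $s$, so
\[\|\zeta\|_{H^1}\le C\|L_s\zeta\|=C\|L_s\tau\|\le Cs|\tau| .\]
Now $\cL_\tau\dot h\in\cT$ is orthogonal to $L\zeta$. Pairing the equation $L_s\tau=-L_s\zeta$ with $\cL_\tau\dot h$ and using \eqref{Ls}, we get
\[s\|\cL_\tau\dot h\|^2\le Cs^2|\tau|^2 .\]
For small $s$, \eqref{free} forces $\tau=0$, and then $\zeta=0$.
\end{proof}

\begin{prop}\label{holon}
For small $s>0$, the space of $\nabla^s$-parallel symmetric endomorphisms of $TM$ has dimension at most two.
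\end{prop}
\begin{proof}
Suppose this fails along a sequence $s\to0$. Regard endomorphisms as matrix valued functions, using the frames $e^{h_s}(p_s)$. We can then choose parallel symmetric $B_s$ of unit $L^2$ norm that are orthogonal to the constant matrices $\mathrm{Id}$ and $e_7\otimes e_7$.

Write $B_s=B_s^0+B_s'$, with $B_s^0\in\ker\nabla^0$ and $B_s'\perp\ker\nabla^0$. By Lemma~\ref{gauge}, $B^0_s$ is constant. Since $\nabla^s-\nabla^0$ is a first order operator with coefficients of size $O(s)$, ellipticity gives $\|B_s'\|_{H^1}\le Cs$. Therefore
\begin{equation}\label{par}
\nabla^0(B_s'/s)+[\dot\omega,B_s^0]=O(s)\quad\text{in }L^2 ,
\end{equation}
where $\dot\omega$ is the variation \eqref{cdot} of the connection form in the direction $\dot h$. Along a subsequence, $B_s^0$ converges to a unit constant matrix $B$ orthogonal to $\mathrm{Id}$ and $e_7\otimes e_7$.

Project \eqref{par} to the reduced sections of spin $j_2=\frac12$ with $(\bar m_1,\bar m_2)=(1,-\frac12)$. By \eqref{absent}, the first term drops out. So $B$ commutes with the tensor \eqref{cdot} computed for $h=h^{(2)}$. Write $\alpha,\alpha',q,F$ for $\alpha_2,\alpha_2',q_2,F_2$. We have $\nabla_\tau F=\cL_\tau F$ for $\tau\in\ft_+$, and $(\partial_3+i\partial_4)F=0$. Using \eqref{wts}, we find that this tensor equals
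\[-i\big(\alpha\,(q_++\tfrac12\rho)\wedge\psi_1+\alpha'\,(q_+-\tfrac12\rho)\wedge\psi_2\big)\otimes F-\tfrac12\alpha\,\psi_2\wedge\psi_1\otimes(\partial_3-i\partial_4)F .\]
The sections $F$ and $(\partial_3-i\partial_4)F$ are non-zero and have different weights. So $B$ commutes with each of the two coefficients.

The real and imaginary parts of $\psi_2\wedge\psi_1$ generate a copy of $\mathfrak{su}(2)$ which acts irreducibly on $\fm$ and trivially on $\ft_+$. Hence $B$ acts on $\fm$ as a scalar $c$. The first coefficient maps $\fm\otimes\C$ onto the span of $q_+\pm\frac12\rho$. This is the span of $\rho$ and $x$, since $q(x)\neq0$. So $B=c$ on $e_1,\dots,e_6$. Being symmetric, $B$ is a combination of $\mathrm{Id}$ and $e_7\otimes e_7$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Decrease $s_0$ so that Propositions~\ref{killing} and \ref{holon} hold for $0<s\le s_0$, and fix such an $s$. Let $f$ be the potential in Theorem~\ref{known}. It is independent of $t$, since the first eigenfunction is simple.

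Let $\alpha=dt+du$ be the closed 1-form with $\delta(e^{-f}\alpha)=0$. The weighted Bochner formula and \eqref{sol} give
\[\int_M\big(|\nabla^g\alpha|^2+\tfrac14T_s^2(\alpha,\alpha)\big)e^{-f}vol_{g_s}=0 .\]
So $\alpha$ is parallel for the Levi-Civita connection, and $\alpha\lrcorner T_s=0$. By Proposition~\ref{killing}, its dual vector field is a constant multiple of $\partial_t$, and therefore $\partial_tu=0$.

Replace $t$ by $t+u$. Then $(M,g_s)$ is the Riemannian product of a circle with $(X,g_s^X)$, where $g^X_s$ is the quotient metric on $X=M/S^1$. Both $T_s$ and $f$ are pulled back from $X$. Thus \eqref{sol} holds on $X$, which is a).

The vector field $\partial_t$ is $\nabla^s$-parallel. So the holonomy group of $\nabla^s$ on $X$ is a connected subgroup of $SU(3)$, the stabilizer of a vector in $G_2$. A proper subalgebra of $\mathfrak{su}(3)$ lies in a conjugate of $\mathfrak u(2)$ or $\mathfrak{so}(3)$, so it acts reducibly on $\R^6$. This would give three independent parallel projections of $TM$, contradicting Proposition~\ref{holon}. This proves b). Also $T_s\neq0$, since otherwise $X$ would be K\"ahler.

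A Killing field of $X$ lifts to a Killing field of $M$ orthogonal to $\partial_t$, and so it vanishes by Proposition~\ref{killing}. As $X$ is compact, c) follows.

It remains to count the metrics. The quotient metrics $g_s^X$ depend continuously on $s\in[0,s_0]$. The set of $s$ for which $g_s^X$ lies in a given homothety class is therefore closed. The metric $g_0^X$ is invariant under a four-dimensional torus, so its class differs from all the others. By Sierpi\'nski's theorem, a compact interval has no partition into at least two and at most countably many non-empty closed sets. Hence uncountably many classes occur. \qed

\subsection{Proof of Theorem \ref{mainG2}}

Normalize $t$ so that $|dt|=1$. Write $\p_s=dt\wedge\omega+\Omega^+$, where $(\omega,\Omega^++i\Omega^-)$ is the induced parallel $SU(3)$ structure on $X$. The $G_2$ structures
\[\p^\vartheta=dt\wedge\omega+\cos\vartheta\,\Omega^++\sin\vartheta\,\Omega^-\]
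all induce the metric $g_s$, and all are $\nabla^s$-parallel. By Theorem~\ref{known}, they are integrable with torsion $T_s$. Since $\partial_t\lrcorner T_s=0$, the same theorem gives
\[(d\p^\vartheta,*\p^\vartheta)=c_1\cos\vartheta+c_2\sin\vartheta\]
with constants $c_1,c_2$. Choose $\vartheta$ so that this vanishes. Then $\p^\vartheta$ is strictly integrable, and its characteristic connection has holonomy $SU(3)$.

As $T_s\neq0$, the Killing field $V=\theta-df$ is non-zero by Theorem~\ref{known}. By Proposition~\ref{killing} it spans the space of Killing fields. \qed

\end{document}
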